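# Three waves and hole filling: a short proof of Marconi's regularity theorems for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Marconi's regularity estimates for bounded entropy solutions of $u_t+f(u)_x=0$ with non-convex flux. These are the $BV^\Phi$ bound for weakly genuinely nonlinear fluxes and, for fluxes of polynomial degeneracy $p$, the $BV$ bound for $f'(u)$ and the sharp $BV^{1/p}$ bound for $u$. All three follow from one elementary inequality for three waves of a front-tracking solution. The same inequality reduces his $SBV$ theorem to the uniformly convex case.

## 1. Results

Let $f$ be smooth and let $u\in C([0,\infty);L^1_{\rm loc})$ be the bounded entropy solution of
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=u_0 .$$
Let $K\ni0$ be a compact interval containing the values of $u_0$. Put $M=|K|>0$ and $A=\max_K|f'|$. For a function $v$ on $\mathbb R$, write
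$$TV^\Psi v=\sup_{x_0<\dots<x_m}\ \sum_i\Psi\big(|v(x_i)-v(x_{i-1})|\big).$$
Let $\mathfrak d(a,b)$ be the uniform distance on $[a,b]$ from $f$ to the affine functions, and let
$$\mathfrak d(h)=\min\{\mathfrak d(a,a+h):[a,a+h]\subset K\},\qquad 0\le h\le M .$$
Let $\Phi$ be the greatest convex minorant of $\mathfrak d$, and set $\Psi_\varepsilon(h)=\Phi(h/2)h^\varepsilon$ for $\varepsilon>0$.

In Theorems A and B, $u_0$ vanishes outside an interval of length $L$, and $t>0$ is arbitrary. There $u(t)$ denotes the right-continuous representative, whose existence is part of the claim.

**Theorem A.** *Suppose that $\{f''\neq0\}$ is dense in $K$. For every continuous, convex, increasing $\Psi$ with $\Psi(0)=0$,*
$$TV^\Psi u(t)\le M\Big(\frac{4L}t+6A\Big)\int_0^M\frac{\Psi'(h)}{\mathfrak d(h)}\,dh .$$
*One may take $\Psi=\Psi_\varepsilon$, and then the integral is at most $(1+1/\varepsilon)M^\varepsilon$.*

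**Theorem B.** *Suppose that at each point of $K$ one of $f'',\dots,f^{(p+1)}$ is nonzero. Put $g(w)=\int_0^w|f''|$. Then*
$$TV\,g(u(t))\le C(f,K)\,(1+L/t).$$
*Consequently*
$$TV\,f'(u(t))+\sup_{x_0<\dots<x_m}\sum_i|u(t,x_i)-u(t,x_{i-1})|^p\le C(f,K,p)\,(1+L/t).$$

**Theorem C.** *For any smooth $f$ and any $u_0\in L^\infty$, there are at most countably many $t>0$ with $f'(u(t))\in BV_{\rm loc}\setminus SBV_{\rm loc}$.*

With $K=[-\|u_0\|_\infty,\|u_0\|_\infty]$, Theorem A contains Theorem 1 of Marconi [14], and Theorem B contains his Theorems 2 and 3. This includes the stated dependence of the constants. Theorem C is his Theorem 4.

### Previous work

For uniformly convex fluxes, $BV$ regularity is due to Oleinik [16] and $SBV$ regularity to Ambrosio and De Lellis [1]. Bourdarias, Gisclon and Junca [7] obtained $BV^{1/p}$ regularity for degenerate convex fluxes. Cheng [9] studied the $BV$ regularity of $f'(u)$ for fluxes with one or two inflection points. Bianchini and Yu [6] proved Theorem C for $BV$ solutions.

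The general theorems are Marconi's, and his are the only proofs I know. The survey [15] follows the same route, and the applications in [3, 8] quote the results. His proofs use the following ingredients.

* The $BV^\Phi$ bound uses the Lagrangian representation of Bianchini and Marconi [4], a "length estimate", a decomposition into undulations, and Karamata's inequality.
* The bound for $f'(u)$ uses the length estimate to reduce to initial-boundary value problems with at most one inflection point. It then combines Dafermos's description of backward characteristics [11] with Cheng's area estimate along chains of contact discontinuities.
* The $BV^{1/p}$ bound needs a further analysis of jumps across inflection points.
* The $SBV$ theorem uses the structure theorem for $L^\infty$ solutions in [4].

### What is new

The contribution of this paper is the proofs. For Theorems A and B we quote only the $L^1$ stability of entropy solutions and the textbook front-tracking construction.

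The main tool is the three-wave inequality, Lemma 1. Theorem A follows from it by counting components of superlevel sets. For Theorem B, it shows that a monotone piece of the solution which is far from an admissible shock either occupies space or has recently suffered cancellation. For $V(t)=TV\,g(u(t))$, in the front-tracking approximation, this gives
$$V(t)\le C\Big(\frac{L+t}{t-s}+V(s)-V(t)\Big),\qquad s<t .$$
Widman's hole-filling trick [17] then finishes the proof. All inflection points are treated at once, and Theorem A is not needed. Estimating $g(u)$ makes the $BV^{1/p}$ bound immediate.

Some ideas are borrowed. Tracing waves through collisions is standard; see, for example, [5]. Bounding waves by available space plus cancellation goes back to Glimm and Lax [12]. Lemma 2 is a form of Marconi's length estimate, with a new proof. For Theorem C we use the localization of [6] and quote the convex case [1].

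## 2. Front tracking and the three-wave inequality

### The approximation

Let $\bar u$ be a step function with dyadic rational values in $K$, vanishing outside an interval of length $L$. Take $\delta=2^{-k}$ so small that these values lie in $\delta\mathbb Z$. Let $f_\delta$ be the piecewise affine interpolant of $f$ on $\delta\mathbb Z$, so that
$$e:=\max_K|f-f_\delta|=O(\delta^2).$$
Let $v$ be the entropy solution with flux $f_\delta$ and datum $\bar u$, taken right-continuous in $x$. The following facts are standard ([10], [13, Chapter 2]).

* The solution $v$ is piecewise constant with values in $K\cap\delta\mathbb Z$. In bounded time, its jumps lie on finitely many segments, called fronts.
* The fronts leaving a point solve a Riemann problem, so their states form a monotone sequence.
* A front with left state $l$ and right state $r$ has speed $\sigma=(f(r)-f(l))/(r-l)$. It satisfies Oleinik's condition
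$$\operatorname{sgn}(r-l)\,\big[f_\delta(w)-f_\delta(l)-\sigma(w-l)\big]\ge0\quad\text{for $w$ between $l$ and $r$.}\tag{1}$$
* As $\delta\to0$, $v(t)$ converges in $L^1$ to the entropy solution with flux $f$ and datum $\bar u$.

Since $|\sigma|\le A$, the jumps of $v(t)$ lie in an interval of length $L+2At$.

**Reduction.** It suffices to prove the bounds of Theorems A and B for $v(t)$, up to errors that vanish as $\delta\to0$ with $\bar u$ fixed.

Indeed, let $\bar u\to u_0$ in $L^1$, choosing $\delta$ small enough for each $\bar u$. By $L^1$ contraction, a subsequence of the functions $v(t)$ converges to $u(t)$ on a set $\Omega$ of full measure. The bounds pass to the limit for partitions contained in $\Omega$. Both $g$ and $\Psi_\varepsilon$ are strictly increasing (for $\Psi_\varepsilon$ see §3), so the bounds force $u(t)|_\Omega$ to have one-sided limits everywhere. Its right limits define a representative with the same bounds.

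### Waves and their ancestors

Cut every jump of $v(t)$ into steps of size $\delta$. Read from left to right, $v(t)$ becomes a finite walk on $\delta\mathbb Z$ from $0$ to $0$. Its steps are the *waves*, ordered as in the walk. Each wave has a position, a *cell* $[i\delta,(i+1)\delta]$, and a *sign*, which is $+$ for an upward step and $-$ for a downward one.

Follow a wave backward in time along its front. At a collision with outer states $l$ and $r$, the outgoing waves form the monotone walk from $l$ to $r$. The incoming waves form some walk from $l$ to $r$. Continue each outgoing wave by the first incoming wave with the same cell. These first crossings have the sign of $r-l$ and occur in the same order as the outgoing waves.

So for $0\le s<t$, every wave at time $t$ is joined by a continuous path to an *ancestor* at time $s$, and **the ancestor map preserves cells, signs and strict order**.

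A *lap* is a maximal run of consecutive waves of equal sign. By the property just stated, the number of laps never exceeds its initial value $n_0$. This number depends on $\bar u$ but not on $\delta$.

**Lemma 1 (three waves).** *Let $0\le s<t$ and $c=\theta a+(1-\theta)b$ with $\theta\in[0,1]$. Let $P_a,P_b,P_c$ be waves at time $t$ whose cells contain $a,b,c$ respectively. Suppose that $P_c$ has sign $\pm$ and that $P_a,P_b$ have the opposite sign.*

*Let $J_t$ and $J_s$ be intervals containing the positions of these waves and of their ancestors at time $s$, respectively. Suppose that $|v(\tau)-a|\le H$ and $|v(\tau)-b|\le H$ a.e. on $J_\tau$, for $\tau=s,t$. Then*
$$\pm\big(\theta f(a)+(1-\theta)f(b)-f(c)\big)\le H\,\frac{|J_s|+|J_t|}{t-s}+2e .$$

*Proof.* Let $U(\tau,x)$ be a Lipschitz function with $U_x=v$ and $U_\tau=-f_\delta(v)$. Put
$$W_w(\tau,x)=U(\tau,x)-wx+\tau f_\delta(w).$$
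The time derivative of $W_w$ along a front is the bracket in (1). So if $w$ lies in the cell of a wave, then $W_w$ is monotone along its path: nondecreasing if the sign is $+$, and nonincreasing if it is $-$.

Let $x$ and $y$ be the positions of $P_c$ and of its ancestor, and set
$$\phi(w)=\pm\big(W_w(t,x)-W_w(s,y)\big).$$
Then $\phi(c)\ge0$.

Replacing $x,y$ by the positions of $P_a$ and its ancestor turns $\phi(a)$ into a nonpositive number. Since $\partial_xW_a=v-a$, the replacement changes it by at most $H(|J_s|+|J_t|)$. The same holds for $b$. Hence
$$\theta\phi(a)+(1-\theta)\phi(b)-\phi(c)\le H(|J_s|+|J_t|).$$
Now $\phi(w)$ equals $\pm(t-s)f_\delta(w)$ plus an affine function of $w$, and the affine part cancels on the left. Divide by $t-s$. Replacing $f_\delta$ by $f$ costs at most $2e$. ∎

## 3. Proof of Theorem A

Fix $t>0$. A *hump* with *base* $a\in K$ is a pair $(a,X)$, where $X$ is a connected component of $\{v(t)>a\}$. Its *top* is $b=\max_Xv(t)$, and its *height* is $b-a$.

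**Lemma 2.** *If the humps $(a_i,X_i)$ have tops $b_i$, and the $X_i$ are bounded and pairwise disjoint, then*
$$\sum_i\mathfrak d(a_i,b_i)\le 2M(L/t+A)+2en_0 .$$
*This holds for every smooth $f$.*

*Proof.* The function $v(t)$ jumps up at the left end of $X_i$ and down at the right end. So the closures $\overline X_i$ are also disjoint.

The waves located in $\overline X_i$ climb from a value $\le a_i$ to $b_i$, and descend again to a value $\le a_i$. Thus each level in $[a_i,b_i]$ lies in the cell of one of these waves of each sign. In particular there are at most $n_0$ humps in the family.

Choose $c\in[a_i,b_i]$ where $f$ is farthest from its chord over $[a_i,b_i]$. That distance is at least $\mathfrak d(a_i,b_i)$. Let $Y_i$ be the interval spanned by the time-$0$ ancestors of the waves in $\overline X_i$. Lemma 1, with $s=0$, $H=M$ and the appropriate signs, gives
$$\mathfrak d(a_i,b_i)\le M\,\frac{|Y_i|+|X_i|}t+2e .$$
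The $Y_i$ have disjoint interiors because ancestors keep their order. Hence $\sum|Y_i|\le L$, while $\sum|X_i|\le L+2At$. Sum over $i$. ∎

Let $N(h)$ be the number of humps of height exactly $h$. Two distinct humps that meet are nested, and the one with the lower base has strictly greater height. So humps of equal height are disjoint, and at most two of them are unbounded. Since $\mathfrak d(h)\le AM/2$, Lemma 2 gives
$$N(h)\,\mathfrak d(h)\le M(2L/t+3A)+2en_0 .\tag{2}$$

Now take $x_0<\dots<x_m$. Let $\alpha_i\le\beta_i$ be the values of $v(t)$ at $x_{i-1}$ and $x_i$, in increasing order. For $a\in(\alpha_i,\beta_i)$, some hump with base $a$ contains exactly one of $x_{i-1},x_i$. Its height $h_i(a)$ is at least $\beta_i-a$. As $\Psi'$ is nondecreasing,
$$\Psi(\beta_i-\alpha_i)=\int_{\alpha_i}^{\beta_i}\Psi'(\beta_i-a)\,da\le\int_{\alpha_i}^{\beta_i}\Psi'(h_i(a))\,da .$$
A given interval contains exactly one of $x_{i-1},x_i$ for at most two indices $i$. Therefore
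$$TV^\Psi v(t)\le2\int_K\ \sum_{\text{humps with base }a}\Psi'(\text{height})\,da=2\int_0^MN(h)\Psi'(h)\,dh .$$
For the equality, group the humps by their finitely many possible tops $b$, and substitute $h=b-a$. Together with (2), this proves the estimate of Theorem A.

It remains to check the claims about $\Psi_\varepsilon$. The function $\mathfrak d$ is nondecreasing and positive on $(0,M]$. Each function $h\mapsto\mathfrak d(r)(h-r)^+/M$ is a convex minorant of it, so $\Phi>0$ on $(0,M]$. Moreover
$$\Psi_\varepsilon'(h)=h^\varepsilon\Big[\tfrac12\Phi'(h/2)+\varepsilon\,\frac{\Phi(h/2)}h\Big].$$
By convexity, $\frac12\Phi'(h/2)$ and $\Phi(h/2)/h$ are positive, nondecreasing, and at most $\Phi(h)/h$. So $\Psi_\varepsilon$ is convex and strictly increasing, and
$$\Psi_\varepsilon'(h)/\mathfrak d(h)\le(1+\varepsilon)h^{\varepsilon-1}.$$
Integrating over $(0,M)$ completes the proof. ∎

## 4. Proof of Theorem B

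In this section constants depend only on $f$ and $K$, and in Lemma 3(i) also on $p$.

### A calculus lemma

For $l\ne r$ in $K$ and $\xi\in[0,1]$, define
$$F_{l,r}(\xi)=\frac{f\big((1-\xi)l+\xi r\big)-(1-\xi)f(l)-\xi f(r)}{r-l},\qquad E(l,r)=\max_{[0,1]}(-F_{l,r}).$$
Oleinik's condition for a jump from $l$ to $r$ says that $F_{l,r}\ge0$. So $E$ measures how far that jump is from being admissible.

Put $G(l,r)=|g(r)-g(l)|$, and write $G(I)=\int_I|f''|$ for an interval $I$. The function $F_{l,r}$ vanishes at $0$ and $1$, and $\int_0^1|F_{l,r}''|=G(l,r)$. Hence $0\le E\le G$.

Finally, put
$$\kappa(w)=1+M^2-w^2,\qquad Q(w)=\int_0^w\kappa f'' .$$
Note that $1\le\kappa\le1+M^2$ on $K$.

**Lemma 3.** *Under the hypothesis of Theorem B there are $c_0,\eta,\gamma,C_0>0$ such that:*

*(i) $G(I)\ge c_0|I|^p$ for every interval $I\subset K$;*

*(ii) $G(I')\ge\eta\,G(I)$ for adjacent intervals $I,I'\subset K$ of equal length;*

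*(iii) $\gamma\,G(l,r)\le C_0E(l,r)+Q(l)-Q(r)$ for all $l\ne r$ in $K$.*

*Proof.* Near any $z\in K$, Taylor's theorem gives
$$f''(w)=(w-z)^m\omega(w),\qquad 0\le m\le p-1,\quad\omega\text{ continuous},\quad\omega(z)\ne0 .\tag{3}$$

(i) For short intervals, integrate (3) and use a finite cover of $K$. For the other intervals, $G$ is then bounded below by a positive constant.

(ii) By (3), $|f''|$ is comparable on $K$ to $|q|$ for some polynomial $q$. On polynomials of degree at most $\deg q$, the norms of $L^1(0,1)$ and $L^1(1,2)$ are equivalent. An affine change of variable gives (ii).

(iii) We claim that for some $\gamma>0$,
$$\max\{E(l,r),\,Q(l)-Q(r)\}\ge\gamma\,G(l,r)\qquad\text{for all }l\neq r.\tag{4}$$
Since $|Q(l)-Q(r)|\le(1+M^2)G(l,r)$, this implies (iii) with $C_0=1+(1+M^2)/\gamma$.

Two integrations by parts give, for $F=F_{l,r}$,
$$Q(l)-Q(r)=\kappa(l)F'(0)-\kappa(r)F'(1)+2(r-l)^2\int_0^1F .\tag{5}$$
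Suppose that (4) fails with $\gamma=1/k$ at $(l_k,r_k)$. We may assume that $(l_k,r_k)\to(l,r)$. Put $F_k=F_{l_k,r_k}/G(l_k,r_k)$, so that $F_k(0)=F_k(1)=0$ and $\int_0^1|F_k''|=1$.

A subsequence of $F_k$ converges in $C^2[0,1]$ to some $F\not\equiv0$. This is clear if $l\ne r$. If $l=r$, apply (3) at $z=l$. It shows that $F_k''(\xi)$ is a constant multiple of
$$(\alpha_k+\beta_k\xi)^m\,\omega\big(l_k+\xi(r_k-l_k)\big),\qquad\text{with }\alpha_k^2+\beta_k^2=1 .$$
The normalization fixes the multiple up to sign. So along a subsequence, $F_k''$ converges uniformly to a nonzero multiple of $(\alpha+\beta\xi)^m$, where $\alpha^2+\beta^2=1$. In particular, *if $l=r$ then $F''$ has at most one zero.*

Since $E(l_k,r_k)/G(l_k,r_k)\to0$, we have $F\ge0$, and hence $F'(0)\ge0\ge F'(1)$. So for this $F$, the three terms on the right of (5) are nonnegative. Their sum is at most $0$ by the failure of (4). Thus all three vanish, which means that $l=r$ and $F'(0)=F'(1)=0$.

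As $F(0)=F(1)=0$, Rolle's theorem gives a third zero of $F'$, and then two zeros of $F''$. This is a contradiction. ∎

### The decay estimate

Give each wave the weight $G(\text{its cell})$. The total weight at time $t$ is $V(t)=TV\,g(v(t))$.

Fix $0\le s<t$. Call a wave at time $s$ *lost* if it is not the ancestor of a wave at time $t$. The lost waves have total weight $V(s)-V(t)$. In particular $V$ is nonincreasing.

Let the laps at time $t$ be numbered $1,\dots,n$. Lap $j$ runs from a value $z_{j-1}$ to a value $z_j$, with $z_0=z_n=0$. Let $I_j$ be its range, and put $h_j=|I_j|\ge\delta$ and $E_j=E(z_{j-1},z_j)$. Sum Lemma 3(iii) over the laps. The $Q$ terms telescope, leaving
$$\gamma V(t)\le C_0\sum_{j=1}^nE_j .\tag{6}$$

For $1<j<n$, let $P_j^-$ be the last wave of lap $j-1$, and let $P_j^+$ be the first wave of lap $j+1$. Their cells contain $z_{j-1}$ and $z_j$ respectively, and their sign is opposite to that of lap $j$.

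Let $J_j(t)$ be the closed interval between their positions. Let $J_j(s)$ be the closed interval between the positions of their ancestors. Let $D_j$ be the weight of the lost waves that lie between these two ancestors in the order of the walk. We claim that
$$E_j\le\frac{D_j}\eta+2\,\frac{|J_j(s)|+|J_j(t)|}{t-s}+\frac{2e}\delta .\tag{7}$$

*Case 1: in the interior of $J_j(s)$, the function $v(s)$ takes a value at distance at least $h_j$ from $I_j$.*

Between the two ancestors, the walk starts at $z_{j-1}\in I_j$ and reaches that value. So it crosses every cell of an interval $I'\subset K$ of length $h_j$ adjacent to $I_j$. These crossings are lost waves, because the only surviving waves between the two ancestors belong to lap $j$ and have their cells in $I_j$. By Lemma 3(ii),
$$D_j\ge G(I')\ge\eta G(I_j)\ge\eta E_j .$$

*Case 2: it takes no such value.*

Then $v(s)$ is within $2h_j$ of both $z_{j-1}$ and $z_j$ a.e. on $J_j(s)$. The same holds for $v(t)$ on $J_j(t)$, where its values lie in $I_j$.

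Choose $c\in I_j$ corresponding to the maximum in the definition of $E_j$. Apply Lemma 1, with $H=2h_j$, to $P_j^-$, $P_j^+$ and a wave of lap $j$ whose cell contains $c$. The left side of that inequality is $h_jE_j$. Dividing by $h_j\ge\delta$ gives (7).

We now sum (7). The wave $P_j^+$ does not come after $P_{j+2}^-$, and the same is true of their ancestors. So for indices $j$ of one parity, the intervals $J_j(\tau)$ have disjoint interiors for $\tau=s,t$, and no lost wave is counted twice. Hence
$$\sum_j\big(|J_j(s)|+|J_j(t)|\big)\le4(L+2At),\qquad\sum_jD_j\le2\big(V(s)-V(t)\big).$$
The two remaining laps satisfy $E_1,E_n\le G(K)$. Take $\delta$ so small that $2n_0e/\delta\le1$. Since $t/(t-s)\ge1$, inequalities (6) and (7) give
$$V(t)\le C_1\Big(\frac{L+t}{t-s}+V(s)-V(t)\Big)\qquad\text{for all }0\le s<t,\tag{8}$$
with $C_1=C_1(f,K)$.

### Hole filling

Add $C_1V(t)$ to both sides of (8). Define $\rho\in(0,1)$ by $\rho^2=C_1/(1+C_1)$, and take $s=\rho t$. Then
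$$V(t)\le\rho^2V(\rho t)+\frac{1+L/t}{1-\rho}.$$
The number $S=\sup_{t>0}V(t)/(1+L/t)$ is finite, since $V\le V(0)$. Also $V(\rho t)\le S(1+L/t)/\rho$. Therefore $S\le\rho S+(1-\rho)^{-1}$, that is,
$$V(t)\le(1-\rho)^{-2}\,(1+L/t).$$
The constant depends only on $f$ and $K$, so this proves the bound for $TV\,g(u(t))$.

The other two bounds follow from $|f'(r)-f'(l)|\le|g(r)-g(l)|$ and from $c_0|r-l|^p\le|g(r)-g(l)|$, which is Lemma 3(i). ∎

## 5. Proof of Theorem C

We use two published facts.

* **[1]** If $f''>0$, a bounded entropy solution satisfies $u(t)\in SBV_{\rm loc}$ for all but countably many $t$. The same then holds for $f'(u(t))$ by the chain rule. The case $f''<0$ follows by replacing $u$ with $-u$.
* **[2, Proposition 3.92]** If $\lambda\in BV_{\rm loc}(\mathbb R)$ is right-continuous, its Cantor part $D^c\lambda$ vanishes on countable sets, and on $\lambda^{-1}(Z)$ for every Borel null set $Z$.

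**Step 1.** *Let $t>0$, and suppose that $f$ is not affine on $[a,b]\subset K$. Then every $x$ has a right neighbourhood on which either $u(t)\ge a$ a.e. or $u(t)\le b$ a.e.*

By finite speed of propagation, we may assume that $u_0$ has compact support. Suppose that the assertion fails. Then for every $m$, the set $\Omega$ of §2 contains points $x_0<\dots<x_{2m}$ with $u(t,x_i)<a$ for even $i$ and $u(t,x_i)>b$ for odd $i$.

The approximations $v(t)$ then eventually have $m$ disjoint bounded humps with base $a$ and top above $b$. Lemma 2 gives $m\,\mathfrak d(a,b)\le2M(L/t+A)$ in the limit. This is false for large $m$.

**Step 2.** Call an open interval *regular at time $t$* if, a.e. on it, $u(t)$ takes values in a single compact interval on which $f''\ne0$.

*If $\lambda=f'(u(t))\in BV_{\rm loc}$, then $D^c\lambda$ is concentrated on the union $O$ of the regular intervals.*

The set $Z=f'(\{w\in K:f''(w)=0\})$ is null by Sard's lemma. Let $x$ be a continuity point of $\lambda$ with $\lambda(x)\notin Z$. The equation $f'(w)=\lambda(x)$ has finitely many roots in $K$, all simple. Surround them by disjoint compact intervals on which $f''\ne0$.

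Near $x$, the values of $u(t)$ lie a.e. in the interiors of these intervals. The flux is not affine on any gap between them. Applying Step 1 to each gap shows that some interval $(x,x')$ is regular. So $x$ lies in $O$ or is one of the countably many left endpoints of components of $O$. The second quoted fact now proves the claim.

**Step 3.** For a bounded open interval $J$ with rational endpoints and $k\in\mathbb N$, let $T_{J,k}$ be the set of times $t>0$ such that:

* $f'(u(t))\in BV_{\rm loc}$ and $|D^cf'(u(t))|(J)>0$;
* the $1/k$-neighbourhood of $J$ is regular at time $t$.

By Step 2, every exceptional time belongs to some $T_{J,k}$.

Put $\tau=1/(k(A+1))$, and let $t\in T_{J,k}$. By finite speed of propagation and the maximum principle, $u$ agrees on $(t,t+\tau)\times J$ with an entropy solution whose values lie in a compact interval on which $f''\neq0$. Outside that interval we may modify $f$ so that $f''$ has one sign everywhere. By [1], $T_{J,k}\cap(t,t+\tau)$ is countable.

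Countably many of the intervals $[t,t+\tau)$ with $t\in T_{J,k}$ cover $T_{J,k}$. So each $T_{J,k}$ is countable, and so is their union. ∎
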